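\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Rbb}{\mathbb{R}}

\title{A Greedy Approximation Algorithm for Joint Replenishment\\
with Decomposable Submodular Ordering Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof that the submodular joint replenishment problem has a polynomial-time $O(k)$-approximation when the ordering cost decomposes over $k$ item categories. Levi, Perakis, and Zhang proved this with ratio $8k+1$; the ratio obtained here is $4k+1$. A linear program is used only to assign a time window to each demand. Within each category, a greedy rule then closes the periods one at a time and orders an item only when one of its windows would otherwise be missed. The rule depends on the windows and the item weights alone. Its analysis consists of two applications of one counting fact about intervals.
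\end{abstract}

\section{Introduction}

Deterministic inventory models ask when to order so that known demands are met on time at the least total ordering and holding cost. With a single item, this is the lot size model of \citet{wagner1958}, which is solvable by dynamic programming. The joint replenishment problem (JRP) has $N$ items and $T$ periods, and an order costs a shared setup charge plus a charge for each item it contains. The submodular joint replenishment problem (SJRP) of \citet{cheung2016} allows the cost of an order to be any monotone submodular function of its set of items.

\citet{levi2026} recently introduced a class of \emph{decomposable} ordering costs for the SJRP. The items have weights and fall into $k$ categories, and the cost of an order is determined by the total weight that it takes from each category. Their main theorem gives a polynomial-time $(8k+1)$-approximation for this class.

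\subsection{Main contribution}

This paper proves that guarantee with a different algorithm and a much shorter argument, which also lowers the ratio to $4k+1$ (Theorem~\ref{thm:main}).

The proof of \citet{levi2026} passes to a covering problem with disjoint intervals on a refined time grid. It solves further linear programs to obtain a nested optimal solution with a tie-breaking property, and derives a threshold structure from the optimality conditions. It then builds a tree of regions by water-filling, selects orders by dynamic programming, and bounds their cost through an auxiliary randomized algorithm. None of these steps is needed below. The only result used without proof is that the standard linear programming (LP) relaxation of the SJRP is solvable in polynomial time.

\subsubsection{Algorithm Overview}

The LP solution gives each demand a window in which it can be served at low holding cost. Each category is then scheduled on its own. All periods start open, and the \emph{span} of an open period is the stretch of time strictly between its two open neighbors. The \emph{load} of a span is the total weight of the items that have a window inside it. The algorithm repeatedly closes the period whose span has the least load, and orders there the items that have run out of alternatives.

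Within a category, the cost is a concave function of the weight $v$ ordered, so it suffices to analyze the costs $\min\{v,\theta\}$. Pause the algorithm when all loads first exceed $\theta$. Each remaining order costs at most $\theta$, and any solution pays at least $\theta$ in the corresponding span. Each stretch of closed periods has load at most $\theta$, so the cost there is additive and can be compared item by item. Each of the two comparisons loses a factor of two.

\subsection{Literature Review}

The JRP is NP-hard \citep{arkin1989} and has a $1.791$-approximation \citep{bienkowski2014}. For the SJRP, \citet{cheung2016} treat tree, laminar, and cardinality costs. Their ratio for concave functions of the cardinality is $5$, and the case $k=1$ of Theorem~\ref{thm:main} extends this ratio to arbitrary weights. For general submodular costs, \citet{nagarajan2016} obtain an $O(\log T/\log\log T)$-approximation under polynomial holding costs, and \citet{bosman2020} obtain an $O(\log\log\min(N,T))$-approximation without that restriction.

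The closest work is \citet{levi2026}. This paper keeps their plan of removing the holding costs, scheduling each category separately, and merging the schedules. The windows are the shadow intervals of \citet{nagarajan2016}, with another quantile in place of the median. Those authors also charge an order to the fractional cost between the neighboring order times, on an evenly spaced grid. The reduction of concave costs to the functions $\min\{v,\theta\}$ is familiar from buy-at-bulk network design \citep{goel2005,goel2012}, and the counting fact in Lemma~\ref{lem:count} is folklore. The contribution here is the greedy rule and its analysis.

\subsection{Paper Organization}

Section~\ref{sec:model} defines the SJRP and its variant with deadlines. Section~\ref{sec:alg} gives the greedy algorithm for that variant, and Section~\ref{sec:correct} analyzes it. Section~\ref{sec:sjrp} deduces the main theorem, and Section~\ref{sec:concl} concludes. Two routine facts about the cost functions are verified in Appendix~\ref{app:routine}.

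\section{Model}\label{sec:model}

Write $[n]=\{1,\dots,n\}$ and $[c,d]=\{c,\dots,d\}$. An \emph{interval} is a nonempty set of consecutive periods in $[T]$.

An SJRP instance has a set $\Dcal\subseteq[N]\times[T]$ of demand points. The demand point $(i,d)$ asks for $q_{id}>0$ units of item $i$ by period $d$. A \emph{schedule} specifies a set $O_t\subseteq[N]$ for each period $t$, and pays the ordering cost $\sum_t K(O_t)$. Each $(i,d)\in\Dcal$ must be served from a period $s\le d$ with $i\in O_s$, at holding cost $q_{id}h^i_{sd}$, where $h^i_{sd}\ge0$ is nonincreasing in $s$. The aim is to minimize the sum of the two costs. The function $K$ is available through a value oracle, and $K(\emptyset)=0$.

\begin{definition}[Decomposable ordering cost; \citealp{levi2026}]\label{def:cost}
Let $P_1,\dots,P_k$ be a given partition of $[N]$ into categories, let $w_1,\dots,w_N>0$ be given weights, and put $w(S)=\sum_{i\in S}w_i$. The cost $K$ is \emph{decomposable} if
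\[
K(S)=f\bigl(w(S\cap P_1),\dots,w(S\cap P_k)\bigr)\qquad\text{for all }S\ne\emptyset,
\]
where $f:\Rbb_+^k\to\Rbb_+$ is nondecreasing and twice continuously differentiable, and all of its second partial derivatives are nonpositive.\footnote{If periods without an order are to be charged $f(0)$, apply the results to $f-f(0)$. Adding the constant $Tf(0)$ back to the cost of every schedule preserves the approximation guarantee.}
\end{definition}

Only two consequences of this definition will be used. Both are checked in Appendix~\ref{app:routine}.

\begin{property}[Submodularity]\label{prop:sub}
The function $K$ is monotone and submodular. In particular, $K(R\cup S)\le K(R)+K(S)$ for all $R,S\subseteq[N]$.
\end{property}

\begin{property}[Concavity within a category]\label{prop:conc}
For each $j\in[k]$ there is a concave nondecreasing $g_j:\Rbb_+\to\Rbb_+$ with $g_j(0)=0$ such that $K(S)=g_j(w(S))$ for all $S\subseteq P_j$.
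\end{property}

In the standard relaxation, $y_s^S$ is the extent to which the set $S$ is ordered in period $s$, and $x^i_{sd}$ is the extent to which $(i,d)$ is served from period $s$:
\begin{align}
\text{minimize}\quad
&\sum_{s=1}^T\sum_{S\subseteq[N]}K(S)\,y_s^S+\sum_{(i,d)\in\Dcal}\sum_{s=1}^d q_{id}h^i_{sd}\,x^i_{sd}\tag{LP}\label{eq:LP}\\
\text{subject to}\quad
&\sum_{s=1}^d x^i_{sd}=1\qquad\text{for }(i,d)\in\Dcal,\notag\\
&x^i_{sd}\le\sum_{S\ni i}y_s^S\qquad\text{for }(i,d)\in\Dcal,\ s\in[d],\notag\\
&x,y\ge0.\notag
\end{align}
Its optimal value is at most the cost of any feasible schedule. For monotone submodular $K$, an optimal solution with polynomially many nonzero entries can be computed in polynomial time \citep{cheung2016,nagarajan2016}. This is done by the ellipsoid method, since separation for the dual is submodular minimization.

\subsection{The Single-Category Problem with Deadlines}

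An instance of the \emph{deadline problem} consists of a set $P$ of weighted items and a set $\Wcal$ of demands $(i,W)$, where $i\in P$ and $W$ is an interval, called a \emph{window} of $i$. Windows of the same item may overlap. A schedule \emph{serves} $(i,W)$ if $i\in O_t$ for some $t\in W$. There are no holding costs.

A \emph{fractional cover} is a nonnegative vector $(y_s^S)_{s\in[T],\,S\subseteq P}$ such that
\begin{equation}\label{eq:cover}
\sum_{s\in W}z_s^i\ge1\quad\text{for all }(i,W)\in\Wcal,
\qquad\text{where } z_s^i:=\sum_{S\ni i}y_s^S.
\end{equation}

\section{Deadline Approximation Algorithm}\label{sec:alg}

The algorithm maintains a set $U$ of \emph{open} periods, whose orders are still undecided. The other periods are \emph{closed}.

\begin{definition}[Span and load]
The \emph{span} $J(t)$ of an open period $t$ is the largest interval whose only open period is $t$. For an interval $J$, let
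\[
A(J):=\{i\in P: \text{some window of $i$ is contained in $J$}\}.
\]
The \emph{load} of $J$ is $w(A(J))$.
\end{definition}

Spans grow as periods are closed. The set $A(J)$ depends only on $J$ and the input: it counts all windows, whether or not they have already been served.

\begin{algorithm}[ht]
\caption{Greedy algorithm for the deadline problem}\label{alg:greedy}
\DontPrintSemicolon
\KwIn{Weighted items $P$ and demands $\Wcal$}
\KwOut{Schedule $(O_t)_{t\in[T]}$}
$U\gets[T]$, and $O_t\gets\emptyset$ for all $t\in[T]$\;
\While{$U\ne\emptyset$}{
Choose $t\in U$ whose span $J(t)$ has the least load, breaking ties arbitrarily\;
$O_t\gets\{i:\text{some demand $(i,W)$ with $W\subseteq J(t)$ is not yet served}\}$\;
$U\gets U\setminus\{t\}$\;
}
\end{algorithm}

Algorithm~\ref{alg:greedy} has $T$ iterations. Each computes at most $T$ loads, and a load takes one pass through the demands, so the running time is polynomial.

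\section{Correctness of the Deadline Approximation Algorithm}\label{sec:correct}

\subsection{Feasibility}

\begin{proposition}\label{prop:feasible}
Before and after each iteration of Algorithm~\ref{alg:greedy}, the window of every unserved demand contains an open period. In particular, the final schedule serves all demands.
\end{proposition}

\begin{proof}
Initially all periods are open. Suppose that $t$ is about to be closed and is the only open period in the window of an unserved demand $(i,W)$. Then $W\subseteq J(t)$, so $i$ is placed in $O_t$ and the demand is served. This preserves the invariant. At the end no period is open, so no demand is unserved.
\end{proof}

\subsection{Bounding the ordering cost}

\begin{proposition}\label{prop:cost}
Let $g:\Rbb_+\to\Rbb_+$ be concave and nondecreasing with $g(0)=0$, and let $y$ be any fractional cover. The output of Algorithm~\ref{alg:greedy} satisfies
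\begin{equation}\label{eq:main}
\sum_{t=1}^T g(w(O_t))\le 4\sum_{s=1}^T\sum_{S\subseteq P}g(w(S))\,y_s^S.
\end{equation}
\end{proposition}

The proof uses two elementary lemmas. The first is verified in Appendix~\ref{app:routine}.

\begin{lemma}\label{lem:trunc}
On any finite subset of $\Rbb_+$, a function $g$ as in Proposition~\ref{prop:cost} agrees with a nonnegative linear combination of functions $v\mapsto\min\{v,\theta\}$ with $\theta>0$.
\end{lemma}

\begin{lemma}\label{lem:count}
Let $X\subseteq[T]$, and for each $t\in X$ let $I_t$ be an interval with $I_t\cap X=\{t\}$. Then every period lies in at most two of the intervals $I_t$.
\end{lemma}

\begin{proof}
If $s\in I_t$, then $t$ is the last element of $X$ at or before $s$, or the first at or after $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
The schedule does not depend on $g$, and both sides of \eqref{eq:main} are linear in $g$. By Lemma~\ref{lem:trunc}, we may therefore assume that $g(v)=\min\{v,\theta\}$ with $\theta>0$. Let
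\[
C_s:=\sum_{S\subseteq P}\min\{w(S),\theta\}\,y_s^S,\qquad C:=\sum_{s=1}^T C_s.
\]
For $A,S\subseteq P$, the number $\theta\,w(S\cap A)/\max\{w(A),\theta\}$ is at most $w(S)$ and at most $\theta$. Multiplying by $y_s^S$ and summing over $S$ gives
\begin{equation}\label{eq:lower}
C_s\ge\frac{\theta}{\max\{w(A),\theta\}}\sum_{i\in A}w_i z_s^i
\qquad\text{for all }A\subseteq P,\ s\in[T].
\end{equation}

Pause the algorithm at the first moment when the span of every open period has load greater than $\theta$. This happens at the latest when no period is open. Let $U^\star$ be the set of periods open at the pause.

\medskip\noindent\emph{Orders placed after the pause.}
Let $t\in U^\star$, let $J(t)$ be its span at the pause, and put $A=A(J(t))$. Then $w(A)>\theta$, and every item of $A$ has a window inside $J(t)$. By \eqref{eq:lower} and \eqref{eq:cover},
\[
\sum_{s\in J(t)}C_s\ \ge\ \frac{\theta}{w(A)}\sum_{i\in A}w_i\sum_{s\in J(t)}z_s^i\ \ge\ \theta\ \ge\ g(w(O_t)).
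\]
Since $J(t)\cap U^\star=\{t\}$, summing over $t$ and applying Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:late}
\sum_{t\in U^\star}g(w(O_t))\le 2C.
\end{equation}

\medskip\noindent\emph{Orders placed before the pause.}
Let $G$ be a maximal interval of $[T]\setminus U^\star$. The periods adjacent to $G$ are still open at the pause, so each period of $G$ had its span inside $G$ when it was closed. The last one to be closed had span exactly $G$. It was chosen before the pause, when the least load was at most $\theta$. Hence $w(A(G))\le\theta$.

Fix an item $i$ and let $X_i:=\{t\in G:i\in O_t\}$. For each $t\in X_i$, choose a demand $(i,W_t)$ that caused $i$ to be placed in $O_t$. At the start of that iteration the demand was unserved, and $W_t\subseteq J(t)\subseteq G$. In particular, $X_i$ is empty unless $i\in A(G)$.

We claim that $W_t\cap X_i=\{t\}$. The window contains no period of $X_i$ closed before $t$, because the demand was unserved. It contains no period closed after $t$, because $t$ was the only open period of $J(t)$. It contains $t$ by Proposition~\ref{prop:feasible}. This proves the claim, so \eqref{eq:cover} and Lemma~\ref{lem:count} give
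\[
|X_i|\le\sum_{t\in X_i}\sum_{s\in W_t}z_s^i\le2\sum_{s\in G}z_s^i.
\]
Now apply \eqref{eq:lower} with $A=A(G)$, recalling that $w(A(G))\le\theta$:
\[
\sum_{t\in G}g(w(O_t))\ \le\ \sum_{t\in G}w(O_t)\ =\sum_{i\in A(G)}w_i|X_i|
\ \le\ 2\sum_{s\in G}\sum_{i\in A(G)}w_iz_s^i\ \le\ 2\sum_{s\in G}C_s.
\]
The intervals $G$ partition $[T]\setminus U^\star$, so the orders placed before the pause cost at most $2C$. Adding \eqref{eq:late} proves \eqref{eq:main}.
\end{proof}

\section{SJRP Approximation Algorithm}\label{sec:sjrp}

This section restores the holding costs and the $k$ categories.

\begin{theorem}\label{thm:main}
Let the ordering cost $K$ be decomposable with $k$ categories. Algorithm~\ref{alg:sjrp} runs in polynomial time and returns a feasible schedule whose cost is at most $4k+1$ times the optimal value of \eqref{eq:LP}. It is therefore a $(4k+1)$-approximation, and in particular an $(8k+1)$-approximation, for the SJRP.
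\end{theorem}

\subsection{Algorithm}

Set $\rho:=4k/(4k+1)$. Each demand point receives the shortest window that ends at its deadline and holds at least a $\rho$ fraction of its service in the LP solution. Such a window exists by the first constraint of \eqref{eq:LP}.

\begin{algorithm}[ht]
\caption{Approximation algorithm for the SJRP}\label{alg:sjrp}
\DontPrintSemicolon
\KwIn{SJRP instance with categories $P_1,\dots,P_k$ and weights $w$}
\KwOut{Schedule $(O_t)_{t\in[T]}$}
Compute an optimal solution $(x,y)$ of \eqref{eq:LP}\;
For each $(i,d)\in\Dcal$, set $W_{id}\gets[c,d]$ for the largest $c\in[d]$ with $\sum_{s=c}^d x^i_{sd}\ge\rho$\;
For each $j\in[k]$, run Algorithm~\ref{alg:greedy} on the items $P_j$ and the demands $\{(i,W_{id}):(i,d)\in\Dcal,\ i\in P_j\}$, obtaining $(O_t^j)_{t\in[T]}$\;
For each $t\in[T]$, set $O_t\gets O_t^1\cup\dots\cup O_t^k$\;
\end{algorithm}

\subsection{Correctness}

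\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every step takes polynomial time. By Proposition~\ref{prop:feasible}, item $i$ is ordered within $W_{id}$ for each $(i,d)\in\Dcal$, so the schedule is feasible.

\medskip\noindent\emph{Holding cost.}
Let $W_{id}=[c,d]$. The choice of $c$ gives $\sum_{s=c+1}^d x^i_{sd}<\rho$, and hence $\sum_{s=1}^c x^i_{sd}>1-\rho$. Since $h^i_{sd}$ is nonnegative and nonincreasing in $s$, serving $(i,d)$ from any period of $W_{id}$ costs at most
\[
q_{id}h^i_{cd}\ \le\ \frac1{1-\rho}\sum_{s=1}^c q_{id}h^i_{sd}\,x^i_{sd}\ \le\ (4k+1)\sum_{s=1}^d q_{id}h^i_{sd}\,x^i_{sd}.
\]

\medskip\noindent\emph{Ordering cost.}
Every window satisfies $\sum_{s\in W_{id}}\sum_{S\ni i}y_s^S\ge\sum_{s\in W_{id}}x^i_{sd}\ge\rho$. Thus, for each $j$, the vector
\[
\bar y_s^R:=\frac1\rho\sum_{S:\,S\cap P_j=R}y_s^S\qquad(s\in[T],\ R\subseteq P_j)
\]
is a fractional cover for the deadline instance of category $j$. Property~\ref{prop:conc}, Proposition~\ref{prop:cost}, and the monotonicity of $K$ give
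\[
\sum_{t=1}^T K(O_t^j)\ \le\ \frac4\rho\sum_{s=1}^T\sum_{S\subseteq[N]}K(S\cap P_j)\,y_s^S\ \le\ \frac4\rho\sum_{s=1}^T\sum_{S\subseteq[N]}K(S)\,y_s^S.
\]
By Property~\ref{prop:sub}, $K(O_t)\le\sum_jK(O_t^j)$. The ordering cost of the schedule is therefore at most $4k/\rho=4k+1$ times that of $(x,y)$. Adding the holding costs of all demand points completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

A greedy rule, applied to windows read from the standard LP, gives a $(4k+1)$-approximation for the SJRP with decomposable ordering costs. The proof uses only Properties~\ref{prop:sub} and~\ref{prop:conc}, so it applies to every monotone submodular cost that is a concave function of weight within each category.

When the windows are part of the input, no linear program is needed, because an optimal schedule is itself a fractional cover. For one category, Algorithm~\ref{alg:greedy} then returns a single schedule that is within a factor of $4$ of optimal for all the functions $g$ in Proposition~\ref{prop:cost} at once. The factor $k$ arises only when the category schedules are merged, and this paper does not determine whether it can be removed.

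\appendix
\section{Proofs of the Routine Facts on Cost Functions}\label{app:routine}

\begin{proof}[Proof of Properties~\ref{prop:sub} and~\ref{prop:conc}]
The function $K$ is monotone because $f$ is nonnegative and nondecreasing. Let $e_j$ be the $j$th unit vector. Each partial derivative $\partial_jf$ is nonincreasing in every coordinate. So for $i\in P_j$, the marginal cost
\[
f(u+w_ie_j)-f(u)=\int_0^{w_i}\partial_jf(u+\tau e_j)\,d\tau
\]
is nonincreasing in $u$. Using $K(\emptyset)=0$ in place of $f(0)$ can only raise the marginal costs at the empty set. Hence $K$ is submodular, and since it is nonnegative, it is also subadditive.

For Property~\ref{prop:conc}, set $g_j(v)=f(ve_j)$ for $v>0$ and $g_j(0)=0$. The map $v\mapsto f(ve_j)$ is concave and nondecreasing, and lowering its value at the endpoint $0$ preserves both conditions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
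Add $0$ to the finite set and list its elements as $0=\theta_0<\theta_1<\dots<\theta_m$. Let $\sigma_r=(g(\theta_r)-g(\theta_{r-1}))/(\theta_r-\theta_{r-1})$ for $r\in[m]$, and let $\sigma_{m+1}=0$. Concavity and monotonicity give $\sigma_1\ge\dots\ge\sigma_{m+1}$. The function
\[
v\mapsto\sum_{r=1}^m(\sigma_r-\sigma_{r+1})\min\{v,\theta_r\}
\]
vanishes at $0$ and has slope $\sigma_r$ between $\theta_{r-1}$ and $\theta_r$. It therefore equals $g$ at every $\theta_r$.
\end{proof}

\end{document}
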